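# Completely Positive and Exponentially Accurate Master Equation with Delayed Quantum Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Here we derive a completely positive master equation whose error is exponentially small in the inverse system-bath coupling $g$. The geometric-arithmetic master equation (GAME) and related Lindblad equations have an error linear in $g$. The new equation acts on matrices of the same size, but its gain terms arrive after a delay. For a Gaussian bath with exponentially decaying memory, we prove that the trace-distance from the exact state is at most $5(1+6\Gamma t)e^{-1/(60g)}$, where $\Gamma$ is the coupling rate. The bound is independent of the dimension and level spacings of the system, and it has a time-uniform version if the system relaxes to a unique state. With $n$ delays and coefficients from finite-order perturbation theory, the error is of order $[g\ln(1/g)]^n$. We also show that memory cannot be avoided. For a qubit in a noisy field, every Lindblad equation on the qubit has an error at least linear in $g$, even after arbitrary linear corrections of its input and output.

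## 1 Introduction

Precise modeling of a quantum device requires an equation for the reduced state that is accurate and that yields nonnegative probabilities. The Redfield equation [1] is accurate to leading order in the coupling to the heat bath, but its solutions can be negative. The Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) form [2] guarantees complete positivity. Its classic derivation [3], however, needs level spacings much larger than the relaxation rates.

This restriction has been lifted by coarse-graining [4] and by equations built on the square root of the spectral density (SD). The latter include PERLind [5], Davidović's GAME [6], and the universal Lindblad equation (ULE) of Nathan and Rudner [7]. In Ref. [6], the distance between GAME and the Redfield equation was found numerically to be linear in the dimensionless coupling $g$. For the ULE, a residual of relative order $g$ was proved. Ikeuchi and Mori [8] obtained time-uniform bounds for a class of such approximations. Most recently, Pei and Chen [9] constructed a GKSL equation with detailed balance and a time-uniform $O(g)$ error. None of these results goes beyond first order in $g$.

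Higher accuracy has been reached by giving something up. Pseudomode methods [10] remain completely positive but add quantum modes to the system. Agerskov and Nathan [11] found a time-local equation with a residual of order $e^{-2/\sqrt g}$, which does not preserve positivity. They asked whether a transformation on the space of operators could give a Lindblad equation of higher order.

Our aim is to have complete positivity and all orders of accuracy together, with no added quantum degrees of freedom. The approximation has two steps. First, we represent the bath as a stream of photons that pass the system and are then counted. We prove that after a short interval without counts, the system and the nearby photons lie in a fixed subspace of the same dimension as the system. Second, we treat each burst of counts, together with the silent interval that ends it, as one quantum jump of finite duration. The result is the delayed-jump master equation (DJME). Its leading terms reduce to GAME when the delays are erased.

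Several ingredients have precedents. The factorization of the bath correlation function is that of Ref. [7]. Photon counting with a finite memory window was studied by Jack, Collett and Walls [12] and by Diósi [13]. Completely positive equations of renewal type were introduced by Budini and by Breuer and Vacchini [14]. Invariant slow subspaces underlie adiabatic elimination [15], and our cone estimate is a technique from the theory of inertial manifolds [16]. The new result is a microscopic renewal equation that is completely positive and provably accurate to all orders.

Sec. 2 sets the notation, and Sec. 3 reviews GAME and the counting picture. The DJME and its error bounds are in Sec. 4. In Sec. 5 we use a qubit model to answer the question of Ref. [11] in the negative. Sec. 6 compares the equations, and technical proofs follow the conclusion.

## 2 Introducing the problem

We consider a system with Hilbert space $\mathcal H$ of finite dimension $N$, and

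$$H_{tot}=H_0\otimes 1+1\otimes H_B+A\otimes B. \tag{1}$$

All operators are Hermitian and time independent, and $\hbar=1$. The initial state is a product. The bath is stationary and Gaussian, with zero mean, correlation function $C(t)=\langle B(t)B(0)\rangle$, and SD $\gamma(\omega)=\int C(t)e^{i\omega t}dt$. The exact reduced state is $\rho(t)$, and $A(t)=e^{iH_0t}Ae^{-iH_0t}$.

Let $h$ be a bounded function such that

$$C(t-s)=\int h(t-u)\,h^\star(s-u)\,du. \tag{2}$$

The usual choice is $h(x)=\frac1{2\pi}\int\sqrt{\gamma(\omega)}e^{-i\omega x}d\omega$. We assume that for some memory time $\tau$ the rate

$$\Gamma=\Big(\|A\|\int|h(x)|\,e^{|x|/\tau}dx\Big)^2 \tag{3}$$

is finite, and we define $g=\Gamma\tau$. An Ohmic bath at inverse temperature $\beta<\infty$ with a Gaussian cutoff qualifies for any $\tau>\beta/2\pi$, because $\sqrt\gamma$ is analytic for $|\mathrm{Im}\,\omega|<2\pi/\beta$. Slower decay is discussed in Sec. 6.

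We write one coupling term. For several independent baths, each photon carries a bath index, all estimates are summed over that index, and $\Gamma$ is the sum of the individual rates. The letter $K$ denotes absolute constants, and $K_n$ denotes constants that depend only on $n$.

## 3 GAME and photon counting

In terms of the filtered operator $A_f=\int_0^\infty C(-s)A(-s)ds$, GAME reads [6]

$$\frac{d\rho}{dt}=-i[H,\rho]-\frac12\{LL^\dagger,\rho\}+L^\dagger\rho L,\qquad H=H_0-\frac i2(AA_f^\dagger-A_fA). \tag{4}$$

Here $L_{jk}=A_{jk}\sqrt{\gamma(E_j-E_k)}$ in the eigenbasis of $H_0$. The gain term returns probability at the instant when the loss term removes it. This is the feature we will change.

A Gaussian bath affects the system only through $C$. We may therefore replace it by a boson field in the vacuum, with $[b(u),b^\dagger(u')]=\delta(u-u')$. Let $h_r$ equal $h$ on $[-r,r]$ and vanish elsewhere, and put

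$$B_r(t)=\int\big[h_r(t-u)\,b(u)+h_r^\star(t-u)\,b^\dagger(u)\big]du. \tag{5}$$

Let $U(t,s)$ be the propagator of $H_0+AB_r(t)$, and let $\rho_r(t)$ be the resulting reduced state. By Eq. (2), $r=\infty$ gives the exact dynamics. Sec. 10 shows that

$$\tfrac12\|\rho_r(t)-\rho(t)\|_1\le2\Gamma t\,e^{-r/\tau}. \tag{6}$$

The photon with label $u$ has position $x=t-u$. It interacts only inside the window $|x|\le r$, and a detector at $x=r$ clicks when it leaves. Let $\mathcal M$ be the Fock space of the window. Incoming modes are empty and outgoing modes never return, so $U$ defines three objects on $\mathcal H\otimes\mathcal M$:

- an isometry $\mathcal U_t$, which appends the modes that leave during a time $t$;
- a semigroup of channels $\Phi_t$, obtained by tracing out those modes;
- a semigroup of contractions $T_t$, obtained by projecting those modes on the vacuum (no click).

With $\mathcal I\rho=\rho\otimes|0\rangle\langle0|$, we have $\rho_r(t)=\mathrm{Tr}_{\mathcal M}\Phi_t\mathcal I\rho(0)$.

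## 4 Delayed-Jump Master Equation (DJME)

We choose an integer $m\ge1$ and a delay $\ell$ with

$$3\tau\le\ell\le\frac1{10\Gamma},\qquad r=\frac\ell6. \tag{7}$$

A block of duration $\ell$ is either silent or contains a click. The two outcomes are described by the completely positive maps

$$\mathcal T R=T_\ell RT_\ell^\dagger,\qquad\mathcal N=\Phi_\ell-\mathcal T.$$

### 4.1 Silent blocks and clicks

The first fact we need is that one silent block erases the quantum memory of the bath, whatever the preceding state.

**Lemma 1.** There are an isometry $V:\mathcal H\to\mathcal H\otimes\mathcal M$ and an $N\times N$ matrix $G$ such that

$$T_tV=Ve^{Gt},\qquad\|e^{-2rG}\|^2\le6,\qquad\eta\equiv\|(1-VV^\dagger)T_\ell\|\le1.3\,e^{-r/\tau}. \tag{8}$$

We call the range of $V$ the dressed subspace. The amplitude for leaving it by a click is

$$J=-i\int_0^{2r}h^\star(r-s)\,T_sAVe^{-Gs}\,ds. \tag{9}$$

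Write $\mathcal V\sigma=V\sigma V^\dagger$, $\mathcal J\sigma=J\sigma J^\dagger$, and $\mathcal G\sigma=G\sigma+\sigma G^\dagger$. The second fact is that long bursts of clicks are rare.

**Lemma 2.** The joint evolution satisfies

$$\Phi_t\mathcal V=\mathcal Ve^{\mathcal Gt}+\int_0^t\Phi_{t-s}\,\mathcal Je^{\mathcal Gs}ds,\qquad G+G^\dagger=-J^\dagger J. \tag{10}$$

For $\sigma\ge0$ and $k\ge0$,

$$\mathrm{Tr}\,\mathcal N^k\mathcal J\sigma\le6\Gamma(\Gamma\ell)^k\,\mathrm{Tr}\,\sigma,\qquad\mathrm{Tr}\,\mathcal N^k\mathcal I\sigma\le(\Gamma\ell)^k\,\mathrm{Tr}\,\sigma. \tag{11}$$

The lemmas are proved in Secs. 8 and 9.

### 4.2 The master equation

A jump starts with a click from the dressed subspace. We then follow the joint evolution block by block, and end the jump after the first silent block, or after $m$ blocks at the latest. A jump that ends after $k$ blocks is described by

$$\mathcal O_k=\mathcal T\mathcal N^{k-1}\quad(k<m),\qquad\mathcal O_m=\Phi_\ell\,\mathcal N^{m-1}.$$

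A jump still in progress at age $s$ is described by $\mathcal W(s)=\Phi_{s-k\ell}\mathcal N^k$ with $k=\lfloor s/\ell\rfloor$. We set $\mathcal W(s)=0$ for $s\ge m\ell$. Repeated use of $\Phi_\ell=\mathcal T+\mathcal N$ gives

$$\Phi_s=\mathcal W(s)+\sum_{k\le m,\ k\ell\le s}\Phi_{s-k\ell}\,\mathcal O_k. \tag{12}$$

When a jump ends, we return the state to the system space with the channel

$$\mathcal DR=V^\dagger RV+\mathrm{Tr}_{\mathcal M}\big[(1-VV^\dagger)R(1-VV^\dagger)\big].$$

Apart from the cut in $h$, this is the only approximation. The gain maps $\mathcal Q_k=\mathcal D\mathcal O_k\mathcal J$ are completely positive and act on $N\times N$ matrices. The DJME is

$$\boxed{\ \frac{d\sigma}{dt}=G\sigma+\sigma G^\dagger+\sum_{k=1}^m\mathcal Q_k\,\sigma(t-k\ell)+\sum_{k=1}^m\delta(t-k\ell)\,\mathcal D\mathcal O_k\mathcal I\rho(0)\ } \tag{13}$$

with $\sigma(t)=0$ for $t<\ell$. The last sum is the initial condition: the bare product state is treated as a jump that starts at $t=0$. The physical state also includes the jumps in progress,

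$$\rho_{DJ}(t)=\mathrm{Tr}_{\mathcal M}R(t),\qquad R(t)=\mathcal V\sigma(t)+\int_0^{m\ell}\mathcal W(s)\mathcal J\sigma(t-s)\,ds+\mathcal W(t)\mathcal I\rho(0). \tag{14}$$

After the partial trace, every coefficient in Eq. (14) is also a map on $N\times N$ matrices. The space $\mathcal M$ serves only to define the coefficients.

Eqs. (10) and (12) imply $G+G^\dagger=-\sum_k\mathcal Q_k^\dagger(1)$. This is the balance of gains and losses in a GKSL equation, with the gains postponed. Since $\sigma$ is propagated by completely positive maps alone, the equation can be unraveled into $N$-component state vectors and a classical clock.

### 4.3 Accuracy of the approximate solution

**Theorem 1.** The map $\rho(0)\mapsto\rho_{DJ}(t)$ is completely positive and trace preserving. For every $H_0$, every initial state, and all $t\ge0$,

$$\tfrac12\|\rho_{DJ}(t)-\rho(t)\|_1\le(1+6\Gamma t)\big[4e^{-\ell/6\tau}+(\Gamma\ell)^m\big]. \tag{15}$$

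*Proof.* Define the flux of starting jumps and the flux of ending jumps,

$$\nu(t)=\mathcal J\sigma(t)+\delta(t)\,\mathcal I\rho(0),\qquad f(t)=\sum_{k=1}^m\mathcal O_k\,\nu(t-k\ell).$$

With $*$ denoting time convolution, Eq. (13) reads $\sigma=e^{\mathcal Gt}*\mathcal Df$. On any finite interval, this is solved by finitely many iterations, each a composition of completely positive maps. Hence $\sigma(t)$ and all three terms of $R(t)$ are completely positive functions of $\rho(0)$.

Convolving Eq. (10) with $\mathcal Df$, and Eq. (12) with $\nu$, gives

$$\mathcal V\sigma=\Phi*\mathcal V\mathcal Df-\Phi*\mathcal J\sigma,\qquad\mathcal W*\nu=\Phi*\nu-\Phi*f.$$

The sum of these two equations is

$$R(t)=\Phi_t\mathcal I\rho(0)+\int_0^t\Phi_{t-s}\,(\mathcal V\mathcal D-1)f(s)\,ds. \tag{16}$$

Since $\mathcal V\mathcal D$ preserves the trace, $\mathrm{Tr}\,R(t)=1$. In particular, $\mathrm{Tr}\,\sigma\le1$.

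It remains to bound the integral. For $R'\ge0$, split $\mathcal TR'$ into blocks with respect to the projector $VV^\dagger$. The map $\mathcal V\mathcal D$ keeps the block inside the dressed subspace. It deletes the two off-diagonal blocks, each of trace norm at most $\eta\,\mathrm{Tr}R'$. It replaces the last block, of trace at most $\eta^2\mathrm{Tr}R'$, by another positive operator of equal trace. As $\eta\le1$,

$$\|(\mathcal V\mathcal D-1)\mathcal TR'\|_1\le4\eta\,\mathrm{Tr}R'.$$

Now write $\mathcal O_m=\mathcal T\mathcal N^{m-1}+\mathcal N^m$, and use the trivial bound $2$ for $\mathcal V\mathcal D-1$ on the second term. Eq. (11) and the contractivity of $\Phi$ then give

$$\tfrac12\|\rho_{DJ}(t)-\rho_r(t)\|_1\le(1+6\Gamma t)\Big[\frac{2\eta}{1-\Gamma\ell}+(\Gamma\ell)^m\Big].$$

The first term in the bracket is below $3e^{-r/\tau}$. Adding Eq. (6) yields Eq. (15). QED.

The proof is unchanged if the system is initially entangled with a spectator. For $g\le1/30$, the choice $\ell=1/(10\Gamma)$ and $m=\lceil1/(100g)\rceil$ gives our main bound,

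$$\tfrac12\|\rho_{DJ}(t)-\rho(t)\|_1\le5(1+6\Gamma t)\,e^{-1/(60g)}. \tag{17}$$

The growth with time stops if the system forgets its initial state.

**Corollary.** Suppose that the exact dynamics brings any two initial states within trace-distance $1/10$ at a time $t_{mix}$. Then

$$\sup_{t\ge0}\tfrac12\|\rho_{DJ}(t)-\rho(t)\|_1\le K(1+\Gamma t_{mix})\Big[\frac\ell\tau\,e^{-\ell/6\tau}+(\Gamma\ell)^m\Big]. \tag{18}$$

The proof is in Sec. 10.

### 4.4 Coefficients at finite order

For a fixed order $n$, a short memory suffices. Take $m=n$ and $\ell=6n\tau\ln(1/g)$. The coefficients then need not be known exactly.

Each completely positive coefficient in Eqs. (13) and (14) has the form $\sigma\mapsto\mathrm{Tr}_E\,W\sigma W^\dagger$ for an auxiliary space $E$. The amplitude $W$ is built from $V$, $V^\dagger$, $J$, $\mathcal U_t$, and the counting projectors. Replace $A$ by $\lambda A$ and proceed as follows.

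1. Replace each $W$, and the Hamiltonian $\frac i2(G-G^\dagger)$, by its Taylor polynomial of degree $2n$, evaluated at $\lambda=1$.
2. Set $G+G^\dagger=-\sum_k\mathcal Q_k^\dagger(1)$, using the truncated gain maps.

We truncate amplitudes rather than superoperators, so complete positivity survives. Call the resulting state $\rho_n(t)$.

**Theorem 2.** For $g$ below a threshold that depends only on $n$, the map $\rho(0)\mapsto\rho_n(t)$ is completely positive, and

$$\tfrac12\|\rho_n(t)-\rho(t)\|_1\le K_n(1+\Gamma t)\,[g\ln(1/g)]^n. \tag{19}$$

The trace of $\rho_n(t)$ differs from one by at most $K_n[g\ln(1/g)]^n$ at all times. Each Taylor coefficient is a finite sum of finite-range integrals of products of $N\times N$ matrices.

The proof and the recursion for the coefficients are in Sec. 11. Already at $n=2$, the error is of smaller order than that of GAME or the Redfield equation.

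The lowest terms show the relation to GAME. Take $h$ to be the transform of $\sqrt\gamma$, and ignore tails of order $e^{-r/\tau}$. To first order, Eq. (9) gives $J=-iL_r^\dagger\otimes|0\rangle$, with $L_r=e^{-iH_0r}Le^{iH_0r}$. To second order, $\frac i2(G-G^\dagger)$ is the Hamiltonian $H$ of Eq. (4), as shown in Sec. 11. For $t>m\ell$, the leading terms of Eq. (13) are therefore

$$\frac{d\sigma}{dt}=-i[H,\sigma]-\frac12\{L_rL_r^\dagger,\sigma\}+e^{-iH_0\ell}L_r^\dagger\,\sigma(t-\ell)\,L_re^{iH_0\ell}. \tag{20}$$

Setting $r=\ell=0$ in this expression gives GAME, including its Lamb-shift.

The next gain map begins with $\mathcal Q_2\sigma=\int_0^\ell L_2(s)\sigma L_2^\dagger(s)\,ds$, where

$$L_2(s)=e^{-2iH_0\ell}\iint h_r^\star(s_1+r)\,h_r^\star(s_2+r-s)\,\mathsf T\big[A(s_1)A(s_2)\big]\,ds_1ds_2$$

and $\mathsf T$ is time ordering. For $s>2r$ this is a product of two GAME jumps. For smaller $s$ it includes the interference of the two orders of emission. A memoryless equation would have to subtract the product that it has already counted. The delay prevents that product from being counted, so nothing has to be subtracted.

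## 5 Qubit in a noisy transverse field

We now show that no Lindblad equation on the system can match Eq. (19) with $n\ge2$. The mechanism is known. Skinner and coworkers [17] found that $T_2$ can exceed $2T_1$ at fourth order. Tokieda, Elouard, Sarlette and Rouchon [18] proved that in such a case no change of parametrization gives the slow generator a GKSL form. We turn this obstruction into a lower bound on the state error, which also covers time-dependent generators.

Take $H_0=0$, and couple $\sigma_x/2$ and $\sigma_y/2$ to independent baths with $C(t)=\epsilon e^{-|t|}$. Eq. (2) holds with $h(x)=\sqrt{2\epsilon}\,e^{-x}\Theta(x)$. Choosing $\tau=2$ gives $\Gamma=4\epsilon$ and $g=8\epsilon$, so Theorems 1 and 2 apply.

These baths are classical Ornstein-Uhlenbeck noises. The Bloch vector is the vacuum component of the solution of Kubo's stochastic Liouville equation [19], whose generator is

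$$-a_x^\dagger a_x-a_y^\dagger a_y+\sqrt\epsilon\sum_{\alpha=x,y}(a_\alpha+a_\alpha^\dagger)M_\alpha.$$

Here $M_\alpha$ are the real $3\times3$ generators of rotations. Rotations by $\pi$, combined with sign changes of the noises, place the three Bloch components in different symmetry sectors. In each sector the unperturbed eigenvalue $0$ is simple, the gap is at least one, and the perturbation is relatively bounded. By analytic perturbation theory [20], component $j$ is multiplied by $[1+O(\epsilon)]e^{z_jt}+O(e^{-t/2})$, with a time-independent prefactor.

Eliminating the states with one and two quanta gives, in each sector,

$$z=\frac{\epsilon}{1+z}\sum_\alpha M_\alpha^2+\frac{\epsilon^2}2\sum_{\alpha\alpha'}\big(M_\alpha M_{\alpha'}M_\alpha M_{\alpha'}+M_\alpha M_{\alpha'}^2M_\alpha\big)+O(\epsilon^3).$$

The first sum is $-\mathrm{diag}(1,1,2)$, and the second is $\mathrm{diag}(3,3,4)$. Hence

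$$z_x=z_y=-\epsilon+\tfrac12\epsilon^2+O(\epsilon^3),\qquad z_z=-2\epsilon-2\epsilon^2+O(\epsilon^3). \tag{21}$$

**Theorem 3.** There is a constant $c>0$ such that the following holds in this model for all sufficiently small $g$. Let $\mathcal P_t$ be the propagator of any GKSL equation on the qubit, possibly time dependent. Let $\mathcal A$ and $\mathcal B$ be any time-independent linear maps on qubit operators. All three may depend on $g$. Then, for some initial state and some $t\in\{4/\Gamma,8/\Gamma\}$,

$$\tfrac12\|\mathcal A\mathcal P_t\mathcal B\rho(0)-\rho(t)\|_1\ge cg.$$

*Proof.* Let $\delta$ be the largest of these errors, which we may assume to be small. Put $t_1=4/\Gamma=1/\epsilon$. The exact map at $t_1$ has an inverse bounded uniformly in $g$, so $\mathcal A$ and $\mathcal B$ are invertible.

Put $\mathcal P=\mathcal P_{2t_1}\mathcal P_{t_1}^{-1}$. Then $\mathcal A\mathcal P\mathcal A^{-1}$ is within $O(\delta)$ of the corresponding quotient of exact maps. In the Pauli basis that quotient is $\mathrm{diag}(1,p_x,p_x,p_z)$, and Eq. (21) gives

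$$p_x=e^{-1+\epsilon/2+O(\epsilon^2)},\qquad p_z=e^{-2-2\epsilon+O(\epsilon^2)}.$$

The eigenvalue $p_z$ is simple and separated from the others. Thus $\mathcal P$ has an eigenvalue $p=p_z+O(\delta)$, and $\det\mathcal P=p_x^2p_z+O(\delta)$.

We now use the standard constraint on qubit relaxation rates [2, 21]. For a Kossakowski matrix $a\ge0$, the symmetric part of the Bloch damping matrix is $2(\mathrm{Tr}\,a-\mathrm{Re}\,a)$. Its norm is at most $2\,\mathrm{Tr}\,a$, which is half its trace. Integrating in time, the linear part of the Bloch propagator shrinks no vector by a factor smaller than $\sqrt{\det\mathcal P}$. Therefore $|p|^2\ge\det\mathcal P$.

This gives $p_z^2\ge p_x^2p_z-O(\delta)$. But $p_z/p_x^2=e^{-3\epsilon+O(\epsilon^2)}$, so $\delta$ is at least a constant times $\epsilon$. QED.

## 6 Comparisons Between Master Equations

The table lists the order of accuracy on the relaxation time scale. The references define $\Gamma$ and $\tau$ differently, so only the dependence on $g$ should be compared.

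| Equation | Completely positive | Added quantum modes | Error |
|---|---|---|---|
| Redfield [1, 4] | no | no | $g$, up to a logarithm |
| GAME [6], ULE [7], Pei-Chen [9] | yes | no | $g$ |
| Any GKSL equation on the system | yes | no | $\ge cg$ in the worst case (Theorem 3) |
| Agerskov-Nathan [11] | no | no | residual $e^{-2/\sqrt g}$ |
| Pseudomodes [10] | yes | yes | set by the number of modes |
| DJME, order $n$ | yes | no | $[g\ln(1/g)]^n$ |
| DJME, Eq. (17) | yes | no | $e^{-1/(60g)}$ |

Our improvement is asymptotic. The constants are not optimized, and Eq. (17) is informative only for $g$ well below $10^{-2}$. The equation of Ref. [11] is time local, allows driving, and assumes decay of $C$ rather than of $h$. GAME remains cheaper, because the higher gain maps of the DJME contain integrals over photon coordinates. We report no numerical tests.

The decay assumption also matters. Suppose only that $h$ is integrable, with a fraction $O[(\omega_cx_0)^{-p}]$ of its $L^1$ norm beyond $|x|=x_0$. Put $\Gamma_1=\|A\|^2\|h\|_1^2$ and $g_1=\Gamma_1/\omega_c$. Cut $h$ at $x_0$ and apply Theorem 1 with $\tau=x_0$, so that $\Gamma\le e^2\Gamma_1$. Choose

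$$\ell=\frac1{10e^2\Gamma_1},\qquad x_0=\frac{\ell}{6p\ln(1/g_1)},\qquad m\ge p\ln(1/g_1).$$

Together with Eq. (29) below, this gives an error of order $(1+\Gamma_1t)[g_1\ln(1/g_1)]^p$. The zero-temperature super-Ohmic bath of Ref. [6] has $p=3/2$, and we improve on first order. The zero-temperature Ohmic bath with exponential cutoff has $p=1/2$, and there our bound does not.

## 7 Conclusion

The linear error of GAME is the best order available to a Lindblad equation on the system. Complete positivity itself imposes no such limit. Once a quantum jump is given a finite duration, a completely positive equation on the same Hilbert space reaches every order in the coupling, independently of the level spacings.

Three questions remain open:

- How does the two-delay equation compare with GAME numerically at moderate coupling?
- Can the construction be extended to driven systems, with a time-dependent dressed subspace?
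- In a spin-chain, $\Gamma$ grows with the number of baths. Can local delays give a bound for local observables that is independent of the chain length?

## 8 Appendix: Evolution Without Clicks

Here we prove Lemma 1. Put $\kappa=e\Gamma$, so that Eq. (7) gives $\kappa\tau<1/10$ and $\kappa r\le e/60$. Define

$$\mu(x)=\frac{\|A\|\,|h(x)|\,e^{|x|/\tau}}{\sqrt\Gamma},\qquad\phi(x)=\int_{-\infty}^x\mu-\frac12,\qquad w(x)=e^{-x/\tau-\phi(x)}.$$

Then $\int\mu=1$, $|\phi|\le1/2$, and $\|A\|\,|h|\,w^{\pm1}\le\sqrt\kappa\,\mu$.

**Weighted evolution.** For a set $I$ of labels, let $D_I(t)$ multiply the wave function by $w(t-u)$ for each photon with $u\in I$. We compute on the dense set of vectors whose photon number has all exponential moments finite. The Dyson series shows that $U$ preserves this set, and the bounds extend by continuity.

Consider $\psi(t)=D_I(t)U(t,0)\Psi$. In its generator, $b$ and $b^\dagger$ are replaced on $I$ by $b/w$ and $wb^\dagger$. There is also a damping term $-\int_I(1/\tau+\mu)\,b^\dagger b\,du$. Let $y^2=\int_I\mu\|b(u)\psi\|^2du$. The Cauchy-Schwarz inequality gives

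$$\|A\|\int_I|h|\,w^{\pm1}\|b(u)\psi\|\,du\le\sqrt\kappa\,y.$$

The remaining terms of the generator are anti-Hermitian. Therefore

$$\frac12\frac d{dt}\|\psi\|^2\le-y^2+2\sqrt\kappa\,y\|\psi\|\le\kappa\|\psi\|^2. \tag{22}$$

Let $D$ be the operator on $\mathcal M$ that weights all photons, and define

$$\tilde T_t=DT_tD^{-1},\qquad F_{in}=DT_{2r},\qquad F_{out}=T_{2r}D^{-1}.$$

Eq. (22) with $I=\mathbb R$ gives $\|\tilde T_t\|\le e^{\kappa t}$. In a time $2r$ the content of the window is completely replaced. For $F_{in}$, take $I$ to be the labels that enter the window, which start empty. For $F_{out}$, take the labels initially inside it, which are finally projected on the vacuum. This gives $\|F_{in}\|,\|F_{out}\|\le e^{2\kappa r}$. Moreover,

$$T_\ell=F_{out}\tilde T_{2r}F_{in},\qquad T_tF_{out}=F_{out}\tilde T_t. \tag{23}$$

**Cone estimate.** Take $I=\mathbb R$. Let $P$ project on the photon vacuum, whose range we identify with $\mathcal H$. Put $p=\|P\psi\|$ and $q=\|(1-P)\psi\|$. The same estimates give

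$$|p\dot p|\le\sqrt\kappa\,yp,\qquad q\dot q\le-q^2/\tau-y^2+\sqrt\kappa\,y(p+2q).$$

For $0<\theta\le1$, the form $\beta_\theta=q^2-\theta^2p^2$ therefore obeys

$$\tfrac12\dot\beta_\theta\le-q^2/\tau+\kappa(p+q)^2\le-(1/\tau-2\kappa)q^2+2\kappa p^2.$$

The final no-click projection preserves $p$ and does not increase $q$. Hence

$$\beta_\theta(\tilde T_t\psi)\le e^{-2at}\beta_\theta(\psi)\qquad\text{whenever}\qquad2\kappa/\theta^2\le a\le1/\tau-2\kappa. \tag{24}$$

With $\theta=1/2$, this shows that the cone $q\le p/2$ is invariant. With $\theta=1$ and $a=2\kappa$, it shows that inside the cone

$$\|P\tilde T_t\psi\|\ge\tfrac{\sqrt3}2e^{-2\kappa t}\|P\psi\|\ge\sqrt{3/5}\,e^{-2\kappa t}\|\psi\|. \tag{25}$$

Let $X'$ map $\mathcal H$ into the range of $1-P$, with $\|X'\|\le1/2$. Its graph lies in the cone, so by Eq. (25), $P\tilde T_t$ maps the graph bijectively onto $\mathcal H$. For any $\psi$ we can thus choose $\chi\in\mathcal H$ such that

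$$d=\tilde T_t\big[\psi-(1+X')\chi\big]\quad\text{satisfies}\quad Pd=0.$$

Put $v=\|(1-P)\psi-X'P\psi\|\le\frac{\sqrt5}2\|\psi\|$ and $\zeta=\|P\psi-\chi\|$. The initial value of $\beta_1$ is at most $(v+\zeta/2)^2-\zeta^2\le4v^2/3$, and its final value is $\|d\|^2$. Eq. (24) gives

$$\|d\|\le\sqrt{5/3}\,e^{-(1/\tau-2\kappa)t}\|\psi\|. \tag{26}$$

**The dressed subspace.** By Eq. (25), $\tilde T_t\mathcal H$ is the graph of a map $X_t$ with $\|X_t\|\le1/2$. For $t'>t$, apply Eq. (26) with $X'=0$ and $\psi\in\tilde T_{t'-t}\mathcal H$. Then $d=(X_{t'}-X_t)P\tilde T_t\psi$, and Eq. (25) gives

$$\|X_{t'}-X_t\|\le\tfrac53e^{-(1/\tau-4\kappa)t}.$$

So $X_t$ converges to a map $X$ whose graph is invariant. On that graph the evolution is a continuous matrix semigroup, $\tilde T_t(1+X)=(1+X)e^{G_0t}$. By Eq. (25), $\|e^{-G_0t}\|\le\frac2{\sqrt3}e^{2\kappa t}$.

Define $V_0=F_{out}(1+X)e^{-2rG_0}$. It satisfies

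$$T_tV_0=V_0e^{G_0t},\qquad PV_0=1,\qquad\|V_0\|\le\sqrt{5/3}\,e^{6\kappa r}.$$

Let $Z=(V_0^\dagger V_0)^{1/2}\ge1$, $V=V_0Z^{-1}$, and $G=ZG_0Z^{-1}$. Then $V$ is an isometry, $T_tV=Ve^{Gt}$, and

$$\|e^{-2rG}\|^2\le\tfrac{20}9e^{20\kappa r}<6.$$

Finally, $F_{out}$ maps the graph of $X$ into the range of $V$. Eq. (23), together with Eq. (26) for $X'=X$ and $t=2r$, gives

$$\eta\le\sqrt{5/3}\,e^{8\kappa r-2r/\tau}\le1.3\,e^{-r/\tau}.$$

QED.

## 9 Appendix: Statistics of the Clicks

Here we prove Lemma 2. Suppose that the mode $u$ is empty in $\Psi$. Since $[b(u),B_r(s)]=h_r^\star(s-u)$, we have the standard pull-through formula

$$b(u)U(t,t_0)\Psi=-i\int_{t_0}^th_r^\star(s-u)\,U(t,s)AU(s,t_0)\Psi\,ds. \tag{27}$$

Each further annihilation operator inserts one more $A$ into a product of unitaries. For initially empty modes, it follows that

$$\|b(u_1)\cdots b(u_k)U(t,t_0)\Psi\|\le\Gamma^{k/2}\|\Psi\|. \tag{28}$$

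By Lemma 1, $V\chi=T_{2r}Ve^{-2rG}\chi$. We may thus regard $V\chi$ as the result of a silent evolution that began at time $-2r$. Every mode that reaches the detector after time $0$ was empty at that earlier time.

Apply Eq. (27) to the mode that leaves at time $t_1>0$, and project all modes that left earlier on the vacuum. The amplitude at time $t_1$ is

$$-i\int_0^{2r}h^\star(r-s)\,T_sAVe^{G(t_1-s)}\chi\,ds=Je^{Gt_1}\chi.$$

The outgoing field is either empty or has an earliest photon. Splitting the trace over that field accordingly gives the first part of Eq. (10). Taking the trace of that identity and differentiating at $t=0$ gives the second part.

The quantity $\mathrm{Tr}\,\mathcal N^k\mathcal J(|\chi\rangle\langle\chi|)$ is the weight of records with a click at time $0$ and at least one click in each of the next $k$ blocks. It is at most the expectation of the product of the $k$ photon counts. That expectation is an integral, over a region of volume $\ell^k$, of a squared amplitude with $k+1$ annihilation operators. By Eq. (28), it is at most

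$$\ell^k\,\Gamma^{k+1}\|e^{-2rG}\chi\|^2\le6\Gamma(\Gamma\ell)^k\|\chi\|^2.$$

For the initial state $\mathcal I\sigma$, all modes are empty, and Eq. (28) applies directly with $k$ operators. QED.

## 10 Appendix: Cut of the Bath Memory and Long Times

**Comparison of baths.** Bounds in terms of the difference of two correlation functions are known [22]. We derive the version needed here.

Take two Gaussian baths with correlations $C$ and $C+\delta C$. For $0\le\theta\le1$, $C+\theta\,\delta C$ is again the correlation of a Gaussian bath. Differentiate the Wick series of the reduced state with respect to $\theta$. This selects one contraction, at times $s>s'$, and the other contractions resum to the joint unitary evolution. The selected contraction inserts

$$R\mapsto\delta C\,AR-\delta C^\star RA\quad\text{at }s',\qquad R\mapsto-[A,R]\quad\text{at }s.$$

The trace-distance between the two reduced states is therefore at most $2\|A\|^2\iint_{0<s'<s<t}|\delta C|$.

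Suppose that the two baths have coupling kernels bounded by $|h(s-u)|$, with difference $\delta h(s,u)$. By Eq. (2), the trace-distance is then at most

$$2\|A\|^2\|h\|_1\int_0^tds\int du\,|\delta h(s,u)|. \tag{29}$$

Taking $\delta h=h-h_r$ proves Eq. (6).

*Proof of the Corollary.* We may assume $4\Gamma t_{mix}e^{-r/\tau}\le0.05$, since otherwise Eq. (18) is trivial for large $K$.

By Eq. (28), the probability of a photon in the window is at most $2r\Gamma\le1/30$ in two situations: after a time $2r$ from any joint state, and at all times from a state $\mathcal I\rho$. A joint state with this property is within trace-distance $30^{-1/2}$ of its normalized vacuum component. The system part of that component is within $1/30$ of the reduced state.

Apply this at times $2r$ and $t_*=2r+t_{mix}$, and use Eq. (6) in between. Any two joint states end within trace-distance

$$4\cdot30^{-1/2}+2/30+0.1+0.05<0.95.$$

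So $\Phi_{t_*}$ contracts traceless Hermitian operators by the factor $0.95$. The integrand of Eq. (16) is such an operator. Hence $1+6\Gamma t$ can be replaced by $1+120\Gamma t_*$ in the bound on $\rho_{DJ}-\rho_r$.

To bound $\rho_r-\rho$, let $t'=t_*\lceil20r/\tau\rceil$. For $t\le t'$, use Eq. (6). For $t>t'$, put $t_0=t-t'$ and introduce an intermediate bath. Its kernel is $h(s-u)$ when $s<t_0$ and $u<t_0+r$, and $h_r(s-u)$ otherwise. By Eq. (29), its reduced state is within $2\Gamma(t'+\tau)e^{-r/\tau}$ of $\rho(t)$.

After $t_0$, the intermediate model evolves by $\Phi$ from some joint state. Its reduced state is therefore within $0.95^{20r/\tau}\le e^{-r/\tau}$ of $\rho_r(t)$. Adding the three errors gives Eq. (18). QED.

## 11 Appendix: Power Series of the Coefficients

Here we prove Theorem 2.

**Recursion.** Differentiate $e^{G_0t}=PT_tV_0$ at $t=0$ and apply Eq. (27). With coupling $\lambda A$, this and the invariance of $V_0$ give

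$$G_0=-iH_0-\lambda^2\int_0^{2r}C_r(s)\,A\,PT_sAV_0\,e^{-G_0s}ds,\qquad V_0=T_{2r}V_0e^{-2rG_0},\qquad PV_0=1. \tag{30}$$

Here $C_r$ is the correlation function of $B_r$. At $\lambda=0$, $T_{2r}=e^{-2irH_0}P$. Consequently, each order of $(1-P)V_0$ and of $G_0$ is determined by lower orders and by finitely many terms of the Dyson series. The expansions of $Z$, $V$, $G$, $J$ and the amplitudes $W$ follow. The matrices $Z$ and $G$ are even in $\lambda$, because photon parity implements $\lambda\to-\lambda$.

Up to the tails of $h$, Eq. (30) gives $G_0=-iH_0-\lambda^2AA_f^\dagger+O(\lambda^4)$. With $Z=1+\lambda^2Z_2+\dots$, passing from $G_0$ to $G$ adds the Hermitian term $i\lambda^2[H_0,Z_2]$. The Hamiltonian part is unchanged at this order, as used in Eq. (20).

**Analytic bounds.** Let $\lambda$ be complex, with $|\lambda|^2\Gamma\ell\le1/10$. When all photons are weighted, Sec. 8 does not use the Hermiticity of the coupling. The construction of $X$ and $G_0$ therefore holds with $\Gamma$ replaced by $|\lambda|^2\Gamma$. They are analytic in $\lambda$, because each $X_t$ is analytic and the convergence is uniform.

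To recover physical norms, give the photons that were unweighted in $F_{out}$, and all later photons, the weight $e^{1/2-\phi(x)}\in[1,e]$. Eq. (22) then holds with $\kappa=e^2|\lambda|^2\Gamma$. These modes start empty, and their weighted norm dominates the physical norm. Insertions of $A$ commute with all weights.

Put $J_0=JZ$, which is Eq. (9) with $A,V,G$ replaced by $\lambda A,V_0,G_0$. For $t\le n\ell$, we obtain analytic functions with

$$\|\mathcal U_t|0\rangle\|,\ \|\mathcal U_tV_0\|\le K_n,\qquad\|\mathcal U_tJ_0\|\le K_n|\lambda|\sqrt\Gamma,\qquad\|G_0+iH_0\|\le K_n|\lambda|^2\Gamma.$$

The last bound uses Eq. (30).

Continue adjoints analytically, so that $Z^2=V_0(\lambda^\star)^\dagger V_0(\lambda)$. This function is bounded and equals $1$ at $\lambda=0$. By the Schwarz lemma, $\|Z^2-1\|\le1/2$ on a disc of radius $\lambda_0=(K_n\Gamma\ell)^{-1/2}$. On that disc, $Z^{\pm1}$ are given by binomial series.

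Eq. (10) continues to $Z^2G_0+G_0^\dagger Z^2=-J_0^\dagger J_0$. It implies $\|[H_0,Z^2]\|\le K_n|\lambda|^2\Gamma$, and the binomial series gives the same type of bound for $[H_0,Z]$. Therefore

$$G+iH_0=Z(G_0+iH_0)Z^{-1}+i[H_0,Z]Z^{-1}$$

is bounded by $K_n|\lambda|^2\Gamma$, independently of $H_0$.

For small $g$ we have $\lambda_0\ge2$. Put $\delta=(\Gamma\ell)^n$. Cauchy's estimate at $\lambda=1$ bounds the truncation errors by:

- $K_n\delta$ for amplitudes without $J$;
- $K_n\sqrt\Gamma\,\delta$ for amplitudes with $J$;
- $K_n\Gamma\delta$ for the Hamiltonian, which is even in $\lambda$.

Thus $\mathcal G$ and all maps containing $\mathcal J$ change by at most $K_n\Gamma\delta$. The other coefficients change by at most $K_n\delta$.

**Stability.** Let $\sigma'$ solve the truncated equation. It is positive, by the iteration in the proof of Theorem 1. Step 2 of Sec. 4.4 exactly conserves $\mathrm{Tr}\,\sigma'$ plus the trace of the gains and initial impulses that have not yet arrived. This conserved quantity is within $K_n\delta$ of one.

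For the untruncated coefficients, Eq. (12) shows that the same expression equals the trace of Eq. (14), for any history of $\sigma$. It follows that $|\mathrm{Tr}\,\rho_n(t)-1|\le K_n\delta$ at all times.

The difference $\sigma'-\sigma$ solves the untruncated equation with Hermitian sources of total trace norm at most $K_n\delta(1+\Gamma t)$. The response of that equation to an impulse is completely positive and does not increase the trace. Hence $\|\sigma'-\sigma\|_1\le K_n\delta(1+\Gamma t)$. By Eqs. (11) and (14), a bound of the same form holds for $\rho_n-\rho_{DJ}$. Adding Eq. (15), with $\Gamma\ell=6ng\ln(1/g)$, gives Eq. (19). QED.
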